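\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\EL}{\mathcal{EL}}
\newcommand{\CD}{\mathrm{CTL}_{\EL}^{\mathbf E\Diamond}}
\newcommand{\CDB}{\mathrm{CTL}_{\EL}^{\mathbf E\Diamond,\mathbf A\Box}}
\newcommand{\Feps}{\mathbf F_{\varepsilon_0}}
\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathfrak M}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\Diamond}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\new}{\mathsf{new}}
\newcommand{\gen}{\mathsf{gen}}
\newcommand{\test}{\mathsf{test}}
\newcommand{\pred}{\mathsf{pred}}
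\newcommand{\nm}[1]{\mathsf{#1}}

\title{Decidability and Complexity of Branching-Time\\ Temporal $\EL$ with Rigid Roles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We investigate the description logic $\EL$ extended with the CTL operators $\mathbf E\D$ (possibly eventually) and $\mathbf A\Box$ (necessarily always), in the presence of rigid roles and general TBoxes. Subsumption in this logic has been known since 2014 to be non-elementary, even without $\mathbf A\Box$, but its decidability has remained open. We prove that it is decidable. We also raise the lower bound to $\Feps$-hardness, using $\mathbf E\D$ only. Thus Peano arithmetic cannot prove the termination of any decision procedure for it.

For decidability, we project the two-dimensional logic onto the positive fragment of \textsf{S4} with infinitely many connecting axioms, and then show by a well-quasi-order argument that finite models of these axioms suffice. For the lower bound, we use chains of rigid roles to run programs that store ordinals in the tree of time.
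\end{abstract}

\section{Introduction}

The description logic $\EL$ has only conjunction and existential restriction, and subsumption with respect to $\EL$ TBoxes is decidable in polynomial time \citep{BBL05}. It is widely used for biomedical terminologies. Many terms in such terminologies refer to what \emph{may} happen to an object, which suggests combining $\EL$ with the branching-time logic CTL. For instance, the inclusions
\[
\nm{Latent}\sqsubseteq\mathbf E\D\,\nm{Active},\qquad
\exists\nm{hasGene}.\nm{Active}\sqsubseteq\nm{Affected},\qquad
\nm{Affected}\sqsubseteq\mathbf A\Box\,\nm{Monitored}
\]
say that a latent gene may become active, that the carrier of an active gene is affected, and that an affected person is monitored from then on. One expects to conclude
\[
\exists\nm{hasGene}.\nm{Latent}\ \sqsubseteq\ \mathbf E\D\,\mathbf A\Box\,\nm{Monitored}.
\]
This follows only if $\nm{hasGene}$ is \emph{rigid}, that is, does not change over time.

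Rigid roles have a drastic effect on reasoning. Without them, the extension $\CD$ of $\EL$ by $\mathbf E\D$ and its further extension $\CDB$ are decidable in elementary time \citep{GJL12}. With them, \citet{GJS14} proved that $\EL$ with the next-time operator $\mathbf E\bigcirc$ is undecidable and that $\CD$ is non-elementary. Decidability was subsequently obtained for acyclic and empty TBoxes \citep{GJS15}. For general TBoxes, to our knowledge, it has remained unknown whether $\CD$ and $\CDB$ are decidable at all. Our main result answers this question.

\medskip\noindent\textbf{Theorem A.}
\emph{Subsumption in $\CDB$ with rigid and local roles and general TBoxes is decidable.}
\medskip

Our algorithm comes with no explicit time bound, and the second result shows that any such bound must be enormous. The class $\Feps$ of \citet{Sch16} strictly contains the elementary, the primitive recursive and the multiply recursive problems.

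\medskip\noindent\textbf{Theorem B.}
\emph{Subsumption in $\CD$ with rigid roles and general TBoxes is $\Feps$-hard. Hence no algorithm deciding it is provably total in Peano arithmetic.}
\medskip

As usual in CTL, the future in these theorems includes the present. To delimit Theorem~A, we also record that this convention is essential. The following statement is a close relative of the undecidability theorem for $\mathbf E\bigcirc$, and we claim no priority for it.

\medskip\noindent\textbf{Theorem C.}
\emph{If $\mathbf E\D$ refers to the strict future, then subsumption in $\CD$ with rigid roles and general TBoxes is undecidable.}
\medskip

The proofs have three main ingredients.
\begin{description}
\item[(prj)] We project the problem onto the time axis. Existential restrictions become propositional variables. The effect of a rigid role $r$ is expressed by connecting axioms, which transfer every temporal consequence of $C$ to $\exists r.C$.
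\item[(fin)] There are infinitely many connecting axioms, and they are defined in terms of the very relation we want to decide. We show that both the consequences and the non-consequences of a concept have finite descriptions. This yields finite, checkable certificates of non-subsumption.
\item[(prg)] In the other direction, we let each step along a rigid role execute one instruction of a program that relabels and extends a tree. Such programs can count down and up through ordinals below $\varepsilon_0$, with errors in one direction only.
\end{description}

Section~\ref{s:logic} defines the logics. Sections~\ref{s:prj} and~\ref{s:fin} carry out \textbf{(prj)} and \textbf{(fin)} and prove Theorem~A. Theorems~B and~C are proved in Sections~\ref{s:low} and~\ref{s:strict}, and Section~\ref{s:concl} lists what remains open.

\subsection{Related Work}

Over linear time, $\EL$ with the operator `eventually' and rigid roles is undecidable \citep{AKLWZ07}. Query answering in linear temporal $\EL$ was studied by \citet{GJK16} and \citet{BGT25}; the positive results there restrict the TBoxes.

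Quasimodels are a standard tool for two-dimensional logics \citep{GKWZ03}. The projection onto the time axis by surrogates and connecting axioms, and the assembly of models from `beams', are due to \citet{AKKRWZ22}, who use them for \textsl{DL-Lite} over linear time. In that setting periodicity makes finitely many connecting axioms sufficient. Here we need well-quasi-orders instead. These have been applied to products with expanding domains by \citet{GKWZ06} and to intuitionistic modal logic by \citet{Pia26}; our domains are constant. We use the minimal bad sequence argument of \citet{NW63} and the decomposition of downward closed sets into ideals \citep[see][]{FG09}.

The plan of our lower bound is to compute a large number weakly, use it as a budget, and then invert the computation. It goes back to \citet{Urq99} and \citet{Sch10}. It was carried out at level $\varepsilon_0$ for priority channel systems \citep{HSS14} and nested counter systems \citep{DT16,BS26}. The latter encode ordinal sums by multisets of subtrees. Our formulas cannot count subtrees, so we need a different encoding. Defining fast-growing functions by descent through ordinals of bounded norm is an idea of \citet{BCW94}.

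\section{Branching-Time Temporal $\EL$}\label{s:logic}

We fix countably infinite sets of concept names $A$, \emph{rigid} role names and \emph{local} role names. From now on we write $\D$ for $\mathbf E\D$ and $\Box$ for $\mathbf A\Box$. The \emph{concepts} of $\CDB$ are given by
\[
C\ ::=\ \top\ \mid\ A\ \mid\ C\sqcap C\ \mid\ \exists r.C\ \mid\ \D C\ \mid\ \Box C,
\]
where $r$ is a role name. The logic $\CD$ omits $\Box$. A (general) \emph{TBox} $\T$ is a finite set of \emph{inclusions} $C\sqsubseteq D$.

An \emph{interpretation} $\I$ is based on a tree $W$ of \emph{worlds} in which every world has a child. We write $w\le v$ if $v$ is $w$ or a descendant of $w$. The interpretation has a non-empty domain $\Delta$ and assigns sets $A^{\I(w)}\subseteq\Delta$ and $r^{\I(w)}\subseteq\Delta\times\Delta$ to every $w\in W$, where $r^{\I(w)}$ is independent of $w$ for rigid $r$. The constructs $\top$, $\sqcap$ and $\exists r$ are interpreted in each world as usual, and
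\[
(\D C)^{\I(w)}=\bigcup_{v\ge w}C^{\I(v)},\qquad(\Box C)^{\I(w)}=\bigcap_{v\ge w}C^{\I(v)}.
\]
We say that $\I$ satisfies $C\sqsubseteq D$ if $C^{\I(w)}\subseteq D^{\I(w)}$ for all $w$. The \emph{subsumption problem} asks whether $\T\models C\sqsubseteq D$, that is, whether every model of $\T$ satisfies $C\sqsubseteq D$.

\begin{lemma}\label{l:re}
Subsumption does not change if $(W,\le)$ is allowed to be any preorder. In particular, it is recursively enumerable.
\end{lemma}
\begin{proof}
Given an interpretation over a preorder and a world $w_0$, take the tree of all finite sequences $w_0\le w_1\le\dots\le w_k$ and interpret each sequence like its last member. By induction, all concepts keep their extensions. Over preorders, subsumption is first-order consequence under the standard translation.
\end{proof}

\section{Projection onto the Time Axis}\label{s:prj}

In this section and the next, fix $\T$ and an inclusion $C_0\sqsubseteq D_0$. Let $C^*$ be $C$ if $C$ is of the form $\D C'$, and $\D C$ otherwise. Let $\cl$ be the least set that contains $C_0$, $D_0$ and the concepts of $\T$, is closed under subconcepts, and contains $\exists r.C^*$ whenever it contains $\exists r.C$ with $r$ rigid. This set is finite, as $C^{**}=C^*$.

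Take a propositional variable $p_C$ for each $C\in\cl$. \emph{Formulas} are built from these variables and $\top$ using $\sqcap$, $\D$ and $\Box$. They are evaluated in \emph{Kripke models}, by which we always mean models over preorders. We write $\M\models\varphi\sqsubseteq\psi$ if every point of $\M$ satisfying $\varphi$ satisfies $\psi$.

\subsection{Theories}

For a class $\K$ of Kripke models, write $\varphi\vdash_\K\psi$ if $\M\models\varphi\sqsubseteq\psi$ for all $\M\in\K$. Both $\D$ and $\Box$ are monotone with respect to $\vdash_\K$. A \emph{$\K$-theory} is a set of formulas that contains $\top$ and is closed under $\sqcap$ and $\vdash_\K$. Let $\langle\Gamma\rangle$ be the least $\K$-theory containing $\Gamma$. If $\theta$ is a $\K$-theory, then so is $\theta^\Box=\{\varphi\mid\Box\varphi\in\theta\}$. For $\K$-theories $\theta$ and $\eta$, put
\[
\theta\to\eta\quad\text{iff}\quad\theta^\Box\subseteq\eta\ \text{ and }\ \D\varphi\in\theta\text{ for all }\varphi\in\eta .
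\]
This is a preorder. Let $\mathfrak N_\K$ be the Kripke model of all $\K$-theories, ordered by $\to$, in which a variable is true at the theories that contain it.

\begin{lemma}\label{l:th}
Let $\theta$ be a $\K$-theory.
\begin{itemize}
\item[(i)] $\theta\to\theta^\Box$.
\item[(ii)] If $\Gamma\neq\emptyset$ is closed under $\sqcap$ and $\D\gamma\in\theta$ for all $\gamma\in\Gamma$, then $\theta\to\eta$ for some $\eta\supseteq\Gamma$.
\item[(iii)] A formula is true at $\theta$ in $\mathfrak N_\K$ iff it belongs to $\theta$. Hence $\mathfrak N_\K\models\varphi\sqsubseteq\psi$ iff $\varphi\vdash_\K\psi$.
\end{itemize}
\end{lemma}
\begin{proof}
Claim (i) follows from $\Box\varphi\vdash_\K\D\varphi$. For (ii), let $\eta=\langle\theta^\Box\cup\Gamma\rangle$. If $\varphi\in\eta$, then $\beta\sqcap\gamma\vdash_\K\varphi$ for some $\beta\in\theta^\Box$ and $\gamma\in\Gamma$. So $\Box\beta\sqcap\D\gamma\vdash_\K\D\varphi$, and $\D\varphi\in\theta$. Claim (iii) is proved by induction. If $\D\varphi\in\theta$, then (ii) with $\Gamma=\langle\varphi\rangle$ gives a successor containing $\varphi$. If $\Box\varphi\notin\theta$, then $\theta^\Box$ is a successor omitting $\varphi$. The other cases are immediate.
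\end{proof}

\subsection{Quasimodels}

Let $\T^\dagger$ consist of the inclusions $p_C\sqsubseteq p_D$ for $C\sqsubseteq D$ in $\T$, the equivalences
\[
p_\top\equiv\top,\qquad p_{C\sqcap D}\equiv p_C\sqcap p_D,\qquad p_{\D C}\equiv\D p_C,\qquad p_{\Box C}\equiv\Box p_C
\]
for the respective concepts in $\cl$, and the inclusions
\begin{equation}\label{e:comm}
\D p_{\exists r.C}\sqsubseteq p_{\exists r.C^*},\qquad\text{for }\exists r.C\in\cl\text{ with }r\text{ rigid}.
\end{equation}
For a role $r$, let $r(\varphi)$ be obtained from $\varphi$ by replacing each $p_C$ with $p_{\exists r.C}$ if $\exists r.C\in\cl$, and with $\top$ otherwise. We apply $r(\cdot)$ to sets elementwise.

\begin{definition}
A \emph{quasimodel} is a Kripke model $\M$ of $\T^\dagger$ such that, for every $\exists r.C\in\cl$,
\begin{equation}\label{e:con}
\M\models p_C\sqsubseteq\varphi\quad\text{implies}\quad\M\models p_{\exists r.C}\sqsubseteq r(\varphi).
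\end{equation}
Here $\varphi$ ranges over all formulas if $r$ is rigid, and over variables if $r$ is local. The quasimodel is \emph{refuting} if $\M\not\models p_{C_0}\sqsubseteq p_{D_0}$.
\end{definition}

\begin{example}\label{ex}
Suppose $\T$ contains $A_0\sqsubseteq A$ and $A\sqsubseteq\D(B\sqcap\D(B'\sqcap A))$, and mentions $\exists r.A_0$, $\exists r.B$ and $\exists r.B'$ for a rigid $r$. Then \eqref{e:con} requires that a point with $p_{\exists r.A_0}$ sees alternations of $p_{\exists r.B}$ and $p_{\exists r.B'}$ of every finite length. With a fresh variable $x$, all these alternations follow from two inclusions, $p_{\exists r.A_0}\sqsubseteq x$ and $x\sqsubseteq\D(p_{\exists r.B}\sqcap\D(p_{\exists r.B'}\sqcap x))$. We shall see in Section~\ref{s:fin} that such a finite description always exists.
\end{example}

\begin{lemma}\label{l:build}
If there is a finite refuting quasimodel, then $\T\not\models C_0\sqsubseteq D_0$.
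\end{lemma}
\begin{proof}
Let $\M$ be such a quasimodel. In this proof, theories are $\{\M\}$-theories. There are finitely many, since only finitely many formulas are pairwise non-equivalent in $\M$.

Let $W=\N^*$ with the prefix order. A \emph{beam} is a map $b$ from $W$ to theories such that, for every $u\in W$, we have $b(u)\to b(ui)$ for all $i\in\N$, and every $\eta$ with $b(u)\to\eta$ equals $b(ui)$ for infinitely many $i$. By Lemma~\ref{l:th}~(iii),
\begin{equation}\label{e:beam}
\D\varphi\in b(u)\text{ iff }\varphi\in b(v)\text{ for some }v\ge u,\qquad
\Box\varphi\in b(u)\text{ iff }\varphi\in b(v)\text{ for all }v\ge u.
\end{equation}
For any $w$ and $\theta$, there is a beam with $b(w)=\theta$: put $\theta$ on all prefixes of $w$ and label the remaining worlds from the root downwards.

Define $\I$ by taking all beams as the domain and setting, for names occurring in $\cl$,
\begin{align*}
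b\in A^{\I(w)}&\quad\text{iff}\quad p_A\in b(w),\\
(b,b')\in r^{\I(w)}&\quad\text{iff}\quad r(b'(u))\subseteq b(u)\text{ for all }u\in W,&&\text{for rigid }r,\\
(b,b')\in r^{\I(w)}&\quad\text{iff}\quad r(p)\in b(w)\text{ for all variables }p\in b'(w),&&\text{for local }r.
\end{align*}
We claim that $b\in C^{\I(w)}$ iff $p_C\in b(w)$, for all $C\in\cl$. The lemma follows: $\I$ is then a model of $\T$, and a beam with $b(w)=\langle p_{C_0}\rangle$ is in $C_0$ but not in $D_0$ at $w$.

The claim is proved by induction on $C$. By $\T^\dagger$, \eqref{e:beam} and the definition of the roles, only one case needs an argument. Given $p_{\exists r.C}\in b(w)$, we have to find a beam $b'$ with $(b,b')\in r^{\I(w)}$ and $p_C\in b'(w)$. For local $r$, any beam with $b'(w)=\langle p_C\rangle$ will do, by \eqref{e:con}.

Let $r$ be rigid. Put $b'(w)=\langle p_C\rangle$, and $b'(u)=\langle\D p_C\rangle$ for all $u<w$. These labels respect $\to$, because $\to$ is reflexive and $\langle\D p_C\rangle\to\langle p_C\rangle$. They also satisfy
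\begin{equation}\label{e:inv}
r(b'(u))\subseteq b(u).
\end{equation}
For $u=w$, this is \eqref{e:con}. For $u<w$, we have $\D p_{\exists r.C}\in b(u)$, and so $p_{\exists r.C^*}\in b(u)$ by \eqref{e:comm}. As $\langle\D p_C\rangle=\langle p_{C^*}\rangle$, we can apply \eqref{e:con} to $\exists r.C^*$.

We extend $b'$ from the root downwards, keeping \eqref{e:inv}. Suppose $b'(u)$ is defined. At most one child of $u$ is already labelled. If $b'(u)\to\eta$, then \eqref{e:inv} gives $\D r(\varphi)\in b(u)$ for all $\varphi\in\eta$. By Lemma~\ref{l:th}~(ii), infinitely many children $ui$ satisfy $r(\eta)\subseteq b(ui)$. Since there are finitely many $\eta$, we can choose pairwise disjoint infinite sets of such unlabelled children, one for each $\eta$, and put $b'(ui)=\eta$ on the set for $\eta$. Each remaining child gets $b'(u)^\Box$. This respects $\to$ by Lemma~\ref{l:th}~(i), and $r(b'(u)^\Box)\subseteq b(u)^\Box\subseteq b(ui)$. The resulting $b'$ is the required beam.
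\end{proof}

\section{Finite Quasimodels and Decidability}\label{s:fin}

We now prove the converse of Lemma~\ref{l:build}. We write $\vdash$ for $\vdash_\K$ when $\K$ is the class of all Kripke models, and call the corresponding theories \emph{pure}.

\subsection{A Well-Quasi-Order on Formulas}

An infinite sequence in a quasi-order is \emph{bad} if it has no $i<j$ with $x_i\preceq x_j$. A \emph{well-quasi-order} (wqo) is a quasi-order without bad sequences. Finite products of wqos are wqos. The finite subsets of a wqo form a wqo if $X$ precedes $Y$ whenever every $x\in X$ has some $y\in Y$ with $x\preceq y$ \citep{Hig52}.

A \emph{literal} is a formula $p$ or $\Box p$ with a variable $p$. A formula is \emph{normal} if it is a possibly empty conjunction of literals and of formulas $\D\chi$ and $\Box\D\chi$ with normal $\chi$. These $\chi$ are its \emph{components}. Every formula is equivalent to a normal one, as $\Box$ distributes over $\sqcap$ and $\Box\Box\varphi$ is equivalent to $\Box\varphi$.

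\begin{lemma}\label{l:wqo}
In every infinite sequence $\varphi_0,\varphi_1,\dots$ of formulas there are $i<j$ with $\varphi_j\vdash\varphi_i$.
\end{lemma}
\begin{proof}
It suffices to consider normal formulas. Put $\chi\preceq\chi'$ if $\chi'\vdash\D\chi$. This is a quasi-order, and $\chi\preceq\varphi$ for every component $\chi$ of $\varphi$. Moreover, $\chi\preceq\chi'$ implies $\D\chi'\vdash\D\chi$ and $\Box\D\chi'\vdash\Box\D\chi$. A normal formula is given by a set of literals, of which there are finitely many, and two finite sets of components. So the facts recalled above yield:
\begin{itemize}
\item[$(*)$] if the components of $\varphi_0,\varphi_1,\dots$ form a wqo under $\preceq$, then $\varphi_j\vdash\varphi_i$ for some $i<j$.
\end{itemize}
It remains to show that $\preceq$ is a wqo. Otherwise, choose a bad sequence $\varphi_0,\varphi_1,\dots$ in which each $\varphi_i$ has the least size possible given its predecessors. As $\varphi_j\vdash\varphi_i$ implies $\varphi_i\preceq\varphi_j$, by $(*)$ there is a bad sequence $\chi_0,\chi_1,\dots$ with $\chi_k$ a component of some $\varphi_{f(k)}$. After dropping an initial segment, $f(0)\le f(k)$ for all $k$. The sequence $\varphi_0,\dots,\varphi_{f(0)-1},\chi_0,\chi_1,\dots$ is bad, because $\varphi_i\preceq\chi_k$ would give $\varphi_i\preceq\varphi_{f(k)}$. This contradicts the choice of $\varphi_{f(0)}$.
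\end{proof}

Call a set of formulas \emph{closed} if it is closed under $\vdash$.

\begin{lemma}\label{l:closed}
(i) There is no infinite strictly decreasing chain of closed sets.

(ii) For every closed $K$, there is a finite set of formulas outside $K$ such that every formula outside $K$ entails one of them.

(iii) Every closed set is a finite union of pure theories.
\end{lemma}
\begin{proof}
For (i), a choice of $\varphi_i\in K_i\setminus K_{i+1}$ would contradict Lemma~\ref{l:wqo}. If (ii) failed, we could successively choose formulas outside $K$ none of which entails an earlier one, with the same contradiction. We prove (iii) by induction, using (i). If $K$ is neither empty nor a pure theory, there are $\varphi,\psi\in K$ with $\varphi\sqcap\psi\notin K$. Then $K$ is the union of its proper closed subsets $\{\chi\in K\mid\chi\nvdash\varphi\}$ and $\{\chi\in K\mid\chi\nvdash\psi\}$.
\end{proof}

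For each closed $K$, fix a finite set $\dec(K)$ of pure theories with union $K$. For a pure theory $\theta$, consider the closed sets $\theta^\D=\{\chi\mid\D\chi\in\theta\}$ and $\theta^{\Box\D}=\{\chi\mid\Box\D\chi\in\theta\}$.

\begin{lemma}\label{l:Theta}
Every finite set of pure theories is contained in a finite set $\Theta$ of pure theories such that $\dec(\theta^\D)\cup\dec(\theta^{\Box\D})\subseteq\Theta$ for all $\theta\in\Theta$.
\end{lemma}
\begin{proof}
Consider the graph whose vertices are all sets of the form $\theta^\D$ or $\theta^{\Box\D}$, with edges from $K$ to $\eta^\D$ and $\eta^{\Box\D}$ for each $\eta\in\dec(K)$. For any vertex $K$, $\D\chi\in K$ implies $\chi\in K$, because $\D\D\chi\vdash\D\chi$. Hence $\eta^{\Box\D}\subseteq\eta^\D\subseteq K$ for $\eta\in\dec(K)$. So every edge is a loop or leads to a proper subset. The graph is finitely branching. By Lemma~\ref{l:closed}~(i) and K\H onig's lemma, finitely many vertices are reachable from any vertex. To obtain $\Theta$, add to the given theories $\theta$ the members of $\dec(K)$ for all $K$ reachable from the sets $\theta^\D$ and $\theta^{\Box\D}$.
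\end{proof}

\subsection{Existence of Finite Quasimodels}

\begin{lemma}\label{l:fin}
If $\T\not\models C_0\sqsubseteq D_0$, then there is a finite refuting quasimodel.
\end{lemma}
\begin{proof}
Every model $\I$ of $\T$ gives a Kripke model on $\Delta\times W$, where $(e,w)$ sees $(e,v)$ for $v\ge w$, and $p_C$ is true at $(e,w)$ iff $e\in C^{\I(w)}$. Let $\K$ be the class of these Kripke models. They satisfy $\T^\dagger$. For $C\in\cl$, define the pure theory
\[
K_C=\{\varphi\mid p_C\vdash_\K\varphi\}.
\]
By assumption, $p_{D_0}\notin K_{C_0}$. For $\exists r.C\in\cl$, we have
\begin{equation}\label{e:sound}
p_{\exists r.C}\vdash_\K r(\varphi)\qquad\text{for all }\varphi\in K_C\text{ (all variables $\varphi\in K_C$, if $r$ is local)}.
\end{equation}
For variables this is clear. If $r$ is rigid and $e'$ is an $r$-successor of $e$, then induction on $\varphi$ shows that $r(\varphi)$ holds at $(e,w)$ whenever $\varphi$ holds at $(e',w)$.

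\emph{Step 1: describing the consequences.} Take $\Theta\supseteq\{K_C\mid C\in\cl\}$ from Lemma~\ref{l:Theta}. For $\theta\in\Theta$ and rigid $r$ occurring in $\cl$, take a fresh variable $x^r_\theta$. Let $\mathcal H$ be the finite set of inclusions
\begin{align*}
x^r_\theta&\sqsubseteq r(\lambda),&&\text{for literals }\lambda\in\theta,\\
x^r_\theta&\sqsubseteq\D x^r_\eta,&&\text{for }\eta\in\dec(\theta^\D),\\
x^r_\theta&\sqsubseteq\Box\D x^r_\eta,&&\text{for }\eta\in\dec(\theta^{\Box\D}),\\
p_{\exists r.C}&\sqsubseteq x^r_{K_C},&&\text{for }\exists r.C\in\cl\text{ with }r\text{ rigid},\\
p_{\exists r.C}&\sqsubseteq r(p),&&\text{for }\exists r.C\in\cl\text{ with }r\text{ local, and variables }p\in K_C.
\end{align*}
Every Kripke model of $\mathcal H$ satisfies
\begin{equation}\label{e:H}
x^r_\theta\sqsubseteq r(\varphi),\qquad\text{for all }\theta\in\Theta\text{ and }\varphi\in\theta.
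\end{equation}
Indeed, substitution preserves equivalence, so we can use induction on normal $\varphi$. Each conjunct of $\varphi$ is in $\theta$. Literals are covered by the first line of $\mathcal H$. For a conjunct $\D\chi$, the formula $\chi$ lies in some $\eta\in\dec(\theta^\D)$, and we use the second line and the induction hypothesis. For $\Box\D\chi$, we use the third line in the same way.

Expand $\mathfrak N_\K$ by making $x^r_\theta$ true at $\zeta$ iff $r(\theta)\subseteq\zeta$. By Lemma~\ref{l:th}~(iii) and \eqref{e:sound}, the resulting model $\mathfrak N$ satisfies $\T^\dagger$ and the first, fourth and fifth lines of $\mathcal H$. For the second line, let $r(\theta)\subseteq\zeta$ and $\eta\in\dec(\theta^\D)$. Then $\D\gamma\in\zeta$ for all $\gamma\in r(\eta)$, and Lemma~\ref{l:th}~(ii) gives a successor of $\zeta$ that includes $r(\eta)$. For the third line, apply this argument to every successor of $\zeta$. Thus $\mathfrak N$ is a model of $\T^\dagger\cup\mathcal H$.

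\emph{Step 2: preserving the non-consequences.} Let $B_C$ be the finite set given by Lemma~\ref{l:closed}~(ii) for $K_C$. Then $\mathfrak N\not\models p_C\sqsubseteq\psi$ for all $\psi\in B_C$. Let $\Sigma$ consist of all variables and all subformulas of $\T^\dagger$, $\mathcal H$ and the sets $B_C$. Let $\M$ be the transitive filtration of $\mathfrak N$ through $\Sigma$ \citep[Section~2.3]{BRV01}. It is a finite preordered model that realises exactly the same subsets of $\Sigma$ as $\mathfrak N$. So $\M$ satisfies $\T^\dagger\cup\mathcal H$ and refutes $p_C\sqsubseteq\psi$ for all $\psi\in B_C$. By the choice of $B_C$, for every formula $\varphi$ without the fresh variables,
\[
\M\models p_C\sqsubseteq\varphi\quad\text{implies}\quad\varphi\in K_C.
\]
Together with \eqref{e:H} and the last two lines of $\mathcal H$, this gives \eqref{e:con}. It also gives $\M\not\models p_{C_0}\sqsubseteq p_{D_0}$. Forgetting the fresh variables, we obtain a finite refuting quasimodel.
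\end{proof}

\begin{proof}[Proof of Theorem A]
It is decidable whether a finite Kripke model $\M$ is a refuting quasimodel. Indeed, to check \eqref{e:con} for a rigid $r$, it suffices to know all pairs consisting of the extensions of $\varphi$ and $r(\varphi)$ in $\M$. This finite set of pairs is computed by closing the pairs for $\top$ and the variables under componentwise $\sqcap$, $\D$ and $\Box$. By Lemmas~\ref{l:build} and~\ref{l:fin}, non-subsumption is therefore recursively enumerable. By Lemma~\ref{l:re}, so is subsumption.
\end{proof}

\section{The Lower Bound}\label{s:low}

\subsection{Tree Programs}

A \emph{store} is a finite rooted tree whose nodes carry sets of \emph{marks}. A \emph{condition} is built from marks and $\top$ using $\sqcap$ and $\D$, where $\D\varphi$ holds at a node if $\varphi$ holds at this node or at a descendant. There are three kinds of \emph{instructions}.
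\begin{itemize}
\item $p:=\varphi$ puts the mark $p$ on exactly those nodes that satisfied $\varphi$.
\item $q:=\new_L(p)$ attaches a new leaf to every node marked $p$, gives it the mark $q$ and the marks in the set $L$, and erases $q$ from all old nodes. We omit $L$ if it is empty.
\item $\test(\varphi)$ leaves the store unchanged, and can be executed only if some node satisfies $\varphi$.
\end{itemize}
The first two instructions \emph{assign} $p$ and $q$, respectively. A \emph{tree program} is a nondeterministic finite automaton whose transitions are labelled with instructions. A run starts in the state $s_0$ with a single node marked $\nm{Root}$, and is \emph{accepting} if it ends in the state $s_f$.

Given a tree program, use its marks and states as concept names, along with fresh names $N$ and $\nm{Start}$. Take a rigid role $r_\delta$ for each transition $\delta$. Let $\T$ consist of the following inclusions, where $\delta$ ranges over transitions and leads from $s$ to $s'$:
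\begin{align}
\nm{Start}&\sqsubseteq\exists r_\delta.\nm{Start},\label{e:guess}\\
\nm{Start}&\sqsubseteq\D(N\sqcap\nm{Root}\sqcap s_0),\label{e:init}\\
\exists r_\delta.p&\sqsubseteq p,&&\text{if $p$ is $N$ or a mark not assigned by }\delta,\label{e:frame}\\
\exists r_\delta.(N\sqcap\varphi)&\sqsubseteq p,&&\text{if $\delta$ executes }p:=\varphi,\label{e:assign}\\
\exists r_\delta.p&\sqsubseteq\D(N\sqcap q\sqcap L),&&\text{if $\delta$ executes }q:=\new_L(p),\label{e:new}\\
\exists r_\delta.(s\sqcap\D\varphi_\delta)&\sqsubseteq s'.\label{e:state}
\end{align}
Here $L$ is read as a conjunction, and $\varphi_\delta$ is $\varphi$ if $\delta$ executes $\test(\varphi)$ and $\top$ otherwise.

\begin{lemma}\label{l:prog}
The program has an accepting run iff $\T\models\nm{Start}\sqsubseteq\D s_f$.
\end{lemma}
\begin{proof}
$(\Rightarrow)$ Let $\delta_1\dots\delta_l$ be an accepting run, and let $e_l$ be in $\nm{Start}$ at a world $w$ of a model of $\T$. By \eqref{e:guess}, there are $e_{l-1},\dots,e_0$ in $\nm{Start}$ at $w$ such that $e_{k-1}$ is an $r_{\delta_k}$-successor of $e_k$. We claim that the store after $k$ steps has an order-preserving map $h$ into the worlds $\ge w$ such that $e_k$ satisfies $N$ and the marks of $t$ at $h(t)$, for each node $t$, and satisfies the current state at the image of the root. For $k=0$, use \eqref{e:init}. Such maps preserve conditions, so the induction step follows from \eqref{e:frame}--\eqref{e:state}, with \eqref{e:new} providing the images of the new leaves. For $k=l$, we obtain that $e_l$ is in $\D s_f$ at $w$.

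$(\Leftarrow)$ For any word $\pi$ of transitions, let $t(\pi)$ be the store obtained by executing its instructions, disregarding states and tests. If $\rho$ is a prefix of $\pi$, then $t(\rho)$ is an initial part of $t(\pi)$, up to marks. As worlds, take a root $w_0$ with disjoint copies of all $t(\pi)$ attached to it; this is allowed by Lemma~\ref{l:re}. As the domain, take all words $\sigma$ of transitions, with $\delta\sigma$ the only $r_\delta$-successor of $\sigma$.

Every $\sigma$ satisfies $\nm{Start}$ at $w_0$. If $\pi=\rho\sigma$, then $\sigma$ \emph{displays} $t(\rho)$ in the copy of $t(\pi)$: at each node of $t(\rho)$, it satisfies $N$ and the marks this node has in $t(\rho)$. If, in addition, $\rho$ is a run ending in $s$, then $\sigma$ satisfies $s$ at the root of this copy. No other concept names hold.

Inclusion \eqref{e:guess} is clearly true, and \eqref{e:init} is witnessed for $\sigma$ by the root of $t(\sigma)$. The left-hand side of \eqref{e:frame}--\eqref{e:state} can hold for $\sigma$ only at a node of some $t(\rho)$ inside $t(\rho\delta\sigma)$. In this copy, $\delta\sigma$ displays $t(\rho)$ and $\sigma$ displays $t(\rho\delta)$. The nodes outside $t(\rho)$ do not affect conditions evaluated for $\delta\sigma$, since they satisfy only conditions without marks, which hold everywhere. So the right-hand side holds by the semantics of $\delta$. We have obtained a model of $\T$, in which $s_f$ is empty if there is no accepting run.
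\end{proof}

\subsection{Storing Nested Sequences in Trees}

Let $V_0=\N$. Let $V_{i+1}$ be the set of non-increasing sequences $v=(v(0),v(1),\dots)$ over $V_i$ that are eventually $0$, ordered lexicographically. Here $0$ denotes the least element of any $V_i$. Each $V_i$ is a well-order, and its elements are the \emph{values of level $i$}. For $n\in\N$, let $V^n_0=\N$, and let $V^n_{i+1}$ consist of those $v\in V_{i+1}$ that have all entries in $V^n_i$ and $v(j)=0$ for $j>n$. We omit the level when it is clear.

Only finitely many elements of $V^n$ lie below a given value $v$. This follows by induction on the level, since all their entries are at most $v(0)$. So for $v>0$ there is a greatest such element, $\pred_n(v)$.

Conditions can neither order nor count the children of a node. We therefore represent a sequence by a set of lower bounds on its entries. An \emph{object} of level $0$ is a number. An object of level $i+1$ is a finite set of pairs $(j,X)$, where $j\in\N$ is an \emph{index} and $X$ is an object of level $i$. The indices of an object include those of the objects nested in it. At level $0$, let $\val(X)=X$ and let $\trianglelefteq$ be $\le$. At higher levels, define
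\begin{gather*}
\val(Y)(j)=\max\{\val(X)\mid(k,X)\in Y,\ k\ge j\},\qquad\text{where }\max\emptyset=0,\\
Y\trianglelefteq Y'\quad\text{iff}\quad\text{every }(j,X)\in Y\text{ has some }(j',X')\in Y'\text{ with }j\le j'\text{ and }X\trianglelefteq X'.
\end{gather*}
For a value $v$, let $\hat v=v$ at level $0$, and $\hat v=\{(j,\widehat{v(j)})\mid v(j)\ne0\}$ otherwise. The following facts are immediate by induction on the level.
\begin{itemize}
\item[(O1)] If $X\trianglelefteq Y$, then $\val(X)\le\val(Y)$.
\item[(O2)] $\val(\hat v)=v$, and $\hat v\trianglelefteq Y$ whenever $\val(Y)=v$.
\item[(O3)] If all indices of $X$ are $\le n$, then $\val(X)\in V^n$. If $v\in V^n$, then all indices of $\hat v$ are $\le n$.
\end{itemize}

We use \emph{structural} marks $U$, $U'$, $E_i$, $I_i$, $O_i$. They are never assigned, and a node gets at most one of them, when it is created. Consider a node that is not marked $U$, $U'$ or any $E_i$. It \emph{holds} the number $k$ if its proper descendants form a path whose structural marks spell $(UU')^k$. It holds an object $Y$ of level $i+1$ if its children are marked $E_i$ and represent the pairs of $Y$, possibly with repetitions. A child represents $(j,X)$ if it has exactly two children, one marked $I_i$ and holding $j$, the other marked $O_i$ and holding $X$.

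A \emph{register} of level $i$ is a mark carried by exactly one node, which is a child of the root and holds an object of level $i$. We use the name of a register also for the value of this object. Programs begin with $z:=\new(\nm{Root})$ for every register $z$. There is a distinguished register $n$ of level $0$. Below, \textbf{repeat} means a nondeterministic number of iterations, possibly none, and each occurrence of a subroutine has its own auxiliary marks and registers.

The main subroutine guesses an object, writes it at one node, and at the same time compares it with the objects held elsewhere:
\begin{align*}
\gen_0(P,R)\colon\quad&R:=\top;\ Q:=P;\\
&\textbf{repeat }\{\,Q:=\new_U(Q);\ Q:=\new_{U'}(Q);\ R:=\D(U\sqcap\D(U'\sqcap R))\,\}\\[4pt]
\gen_{i+1}(P,R)\colon\quad&R:=\top;\\
&\textbf{repeat }\{\,\nm{pair}_i(P,R_1,R_2);\ \test(n\sqcap R_1);\ R:=R\sqcap\nm{has}_i(R_1,R_2)\,\}\\[4pt]
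\nm{pair}_i(P,R_1,R_2)\colon\quad&Q:=\new_{E_i}(P);\ Q_1:=\new_{I_i}(Q);\ Q_2:=\new_{O_i}(Q);\\
&\gen_0(Q_1,R_1);\ \gen_i(Q_2,R_2),
\end{align*}
where $\nm{has}_i(R_1,R_2)$ is the condition $\D(E_i\sqcap\D(I_i\sqcap R_1)\sqcap\D(O_i\sqcap R_2))$.

\begin{lemma}\label{l:gen}
Suppose $P$ marks a single node, which is a leaf not marked $U$, $U'$ or any $E_j$. Call a node \emph{remote} if it is neither this leaf nor one of its ancestors, and suppose that the node of $n$ is remote. After any execution of $\gen_i(P,R)$, the node marked $P$ holds an object $X$ of level $i$ with all indices $\le n$. A remote node holding an object $Y$ of level $i$ is then marked $R$ iff $X\trianglelefteq Y$. Every such $X$ arises from some execution.
\end{lemma}
\begin{proof}
The truth of a condition at a node depends only on its subtree, and nothing is added below remote nodes. After $k$ iterations of $\gen_0$, the number $k$ has been written. A remote node is then marked $R$ iff some path starting at it contains $(UU')^k$ as a subsequence. This proves the case $i=0$. By induction, an iteration of $\gen_{i+1}$ adds an arbitrary pair $(j,X')$ such that $j$ and all indices of $X'$ are at most $n$. It keeps $R$ on a remote node holding $Y$ iff $\{(j,X')\}\trianglelefteq Y$. Here we use that $E_i$, $I_i$ and $O_i$ do not occur inside objects of level $\le i$.
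\end{proof}

We now define five commands on registers. In the table, a prime denotes the value after the command, $k\in\{-1,0,1\}$, and $S$, $x$, $c$ in the last two rows have levels $i+1$, $i$, $0$.
\begin{center}
\begin{tabular}{lll}\toprule
&command&guarantee\\\midrule
(a)&$z:=0$&$z'=0$\\
(b)&$z:\le y+k$ (level $0$)&$z'\le y+k$\\
(c)&$z:\le\min(x,y)$&$z'\le x$,\quad$z'\le y$,\quad$z'\in V^n$\\
(d)&$\nm{get}(S,c,x)$&$c'\le c$,\quad$x'\le S(c')$\\
(e)&$\nm{put}(S,c,x)$&$S'(j)\le\max(S(j),x)$ for $j\le c$,\quad$S'(j)=S(j)$ for $j>c$\\\bottomrule
\end{tabular}
\end{center}
An execution is \emph{exact} if all bounds on the new values are attained. We abbreviate $z:\le\min(y,y)$, and at level $0$ also $z:\le y+0$, by $z:\le y$.

\begin{lemma}\label{l:cmd}
These commands can be implemented by tree programs of size linear in the level. Every execution satisfies the guarantee and changes no other register. An exact execution exists if the values read belong to $V^n$, provided that $y+k\ge0$ in (b) and $x=y$ in (c). In (b) with $k\le0$, every value up to $y+k$ can be obtained.
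\end{lemma}
\begin{proof}
Let $\nm{guess}_i(P,R)$ stand for $P:=\new(\nm{Root});\ \gen_i(P,R)$. We use the following programs.
\begin{itemize}
\item[(a)] $z:=\new(\nm{Root})$.
\item[(b)] $\nm{guess}_0(P,R);\ \test(y\sqcap R);\ z:=P$. Before the test, we execute the first two instructions of the loop in $\gen_0$ once more if $k=1$, and its third instruction once more if $k=-1$.
\item[(c)] $\nm{guess}_i(P,R);\ \test(x\sqcap R);\ \test(y\sqcap R);\ z:=P$.
\item[(d)] Either $x:=0$, or\\ $\nm{guess}_0(P_1,R_1);\ \nm{guess}_i(P_2,R_2);\ \test(c\sqcap R_1);\ \test(S\sqcap\nm{has}_i(R_1,R_2));\ c:=P_1;\ x:=P_2$.
\item[(e)] $\nm{pair}_i(S,R_1,R_2);\ \test(c\sqcap R_1);\ \test(x\sqcap R_2)$.
\end{itemize}
All tests are made at remote nodes, so the guarantees follow from Lemma~\ref{l:gen}, (O1) and (O3). For an exact execution, guess $\hat v$ for each value $v$ to be read, and use (O2) and (O3). In (d), take the first alternative if $S(c)=0$.
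\end{proof}

\subsection{Predecessor and Successor}

From now on we only use the commands (a)--(e). The subroutine
\[
\nm{prefix}(T,S,c)\colon\quad T:=0;\ \textbf{repeat }\{\,c_1:\le c-1;\ \nm{get}(S,c_1,y);\ \nm{put}(T,c_1,y)\,\}
\]
guarantees $T(j)\le S(j)$ for $j<c$ and $T(j)=0$ for $j\ge c$. If $S\in V^n$, all these bounds can be attained together. Let $\nm{Pred}_0(S)$ be $S:\le S-1$, let $\nm{Succ}_0(S)$ be $S:\le S+1$, and define
\begin{align*}
\nm{Pred}_{i+1}(S)\colon\quad&c:\le n;\ \nm{get}(S,c,x);\ \nm{Pred}_i(x);\\
&\nm{prefix}(T,S,c);\ \nm{put}(T,n,x);\ S:\le T\\[4pt]
\nm{Succ}_{i+1}(S)\colon\quad&\nm{get}(S,n,x);\ \nm{Succ}_i(x);\\
&\textbf{either }c:=0\\
&\textbf{or }\{\,c:\le n;\ \nm{get}(S,c,y);\ \textbf{repeat }\{\nm{Pred}_i(y)\};\ x:\le\min(x,y);\ c:\le c+1\,\};\\
&\nm{prefix}(T,S,c);\ \nm{put}(T,c,x);\ S:\le T.
\end{align*}

\begin{example}
At level $1$ with $n=3$, the predecessor of $(5,2,0,0)$ is $(5,1,1,1)$, where we omit the zeros after position $3$. To go back, $\nm{Succ}_1$ reads the entry $1$ at position $3$, increments it, and writes $2$ at position $c=1$. Writing $2$ at position $2$ would produce $(5,2,2,0)$, which is too large. The comparison with the preceding entry $y$ excludes this.
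\end{example}

\begin{lemma}\label{l:pred}
Every execution of $\nm{Pred}_i(S)$ leaves $n$ unchanged and yields $S'<S$ with $S'\in V^n$. If $0<S\in V^n$, then some execution yields $S'=\pred_n(S)$.
\end{lemma}
\begin{proof}
Level $0$ is clear. At level $i+1$, we have $x<S(c)$ after the first line. As $S$ is non-increasing, the second line gives $T(j)\le S(j)$ for $j<c$ and $T(c)\le x<S(c)$. So $S'\le T<S$, and $S'\in V^n$ by (c).

Now let $0<S\in V^n$. Choose $c$ to be the last position with $S(c)>0$, and let $b=\pred_n(S(c))$. By induction, we can produce the sequence that agrees with $S$ before $c$, equals $b$ at positions $c,\dots,n$, and is $0$ afterwards. It is the greatest element of $V^n$ below $S$.
\end{proof}

\begin{lemma}\label{l:succ}
After every execution of $\nm{Succ}_i(S)$, we have $n'\le n$, and every $v\in V^{n'}$ with $v<S'$ satisfies $v\le S$. If $S\in V^n$, then some execution leaves $n$ unchanged and yields the least element of $V^n$ above $S$.
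\end{lemma}
\begin{proof}
Level $0$ is clear. At level $i+1$, only the first line can change $n$. Let $b$ be the value of $x$ after its first command. Then $b\le S(j)$ for all $j\le n'$. Let $a$ be the value of $x$ at the start of the last line. It is at most the result of $\nm{Succ}_i$, so by induction every element of $V_i^{n'}$ below $a$ is at most $b$. In both branches, $a\le S(j)$ for all $j<c$. Hence
\[
T(j)\le S(j)\text{ for }j<c,\qquad T(c)\le a,\qquad T(j)=0\text{ for }j>c.
\]
Let $v\in V^{n'}$ with $v<S'\le T$. At the first position $k$ where $v$ and $T$ differ, $v(k)<T(k)$, and so $k\le c$. If $k<c$, then $v<S$. If $k=c$, then $v(c)<a$, whence $v(c)\le b$. In that case $v(j)\le b\le S(j)$ for $c\le j\le n'$, and $v(j)=0$ for $j>n'$. So $v\le S$ pointwise.

Now let $S\in V^n$ and $b=S(n)$. By induction, the first line can produce the least $a\in V^n_i$ above $b$. Let $k$ be the first position with $S(k)=b$. If $k=0$, take the first branch. Otherwise $S(k-1)\ge a$. Take the second branch, read $S(k-1)$ into $y$, and lower it to $a$ by Lemma~\ref{l:pred}; finitely many steps suffice. In either case we can reach the last line with $c=k$ and $x=a$, and produce $(S(0),\dots,S(k-1),a,0,\dots)$. This is an element of $V^n$ above $S$. By the first part, it is the least one.
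\end{proof}

\subsection{A Fast-Growing Budget}

Define, by recursion on the value $v$,
\[
\Phi(0,n)=n,\qquad\Phi(v,n)=\Phi(\pred_n(v),2n)\quad\text{for }v>0.
\]
Then $\Phi(v,n)\ge n$. As $\pred_n(v)$ is monotone in $v$ and $n$, induction shows that $\Phi$ is monotone in both arguments. Let $\tau_0=3$ and $\tau_{i+1}=(\tau_i,0,0,\dots)$. Note that $\tau_i\in V_i^0$.

We recall some definitions and facts from \citet{Sch16}. Let $\omega_0=1$ and $\omega_{i+1}=\omega^{\omega_i}$. For ordinals below $\varepsilon_0$ in Cantor normal form, with $\lambda$ a limit ordinal, put
\[
(\gamma+1)[k]=\gamma,\qquad(\gamma+\omega^{\beta+1})[k]=\gamma+\omega^\beta\cdot(k+1),\qquad(\gamma+\omega^\lambda)[k]=\gamma+\omega^{\lambda[k]}.
\]
The Hardy functions $H^0(k)=k$, $H^{\alpha+1}(k)=H^\alpha(k+1)$, $H^\lambda(k)=H^{\lambda[k]}(k)$ are monotone in $k$, and $F_{\varepsilon_0}(m)=H^{\omega_{m+2}}(m)$. It is $\Feps$-complete to decide whether a deterministic Minsky machine $M$, the sum of whose counters never exceeds $F_{\varepsilon_0}(|M|)$, halts when started with empty counters.

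\begin{lemma}\label{l:grow}
$\Phi(\tau_d,m+1)\ge H^{\omega_d}(m)$, for all $d,m\in\N$.
\end{lemma}
\begin{proof}
Define $\iota_i\colon\omega_{i+1}\to V_i$ by $\iota_0(k)=k+1$ and, for $\beta_1\ge\dots\ge\beta_l$,
\[
\iota_{i+1}(\omega^{\beta_1}+\dots+\omega^{\beta_l})=(\iota_i(\beta_1),\dots,\iota_i(\beta_l),\iota_i(0),0,0,\dots).
\]
By induction, $\iota_i$ is positive and strictly increasing, and $\iota_i(\omega_i)<\tau_i$. Let $\|\alpha\|$ be the largest number $l$ of summands in $\alpha$ or, hereditarily, in one of its exponents. Then $\iota_i(\alpha)\in V^{\|\alpha\|}$ and $\|\alpha[k]\|\le\|\alpha\|+k$.

Let $\alpha_0=\omega_d$ and $\alpha_{k+1}=\alpha_k[m+k]$, until $\alpha_K=0$. Let $n_k=2^k(m+1)$. By induction $\|\alpha_{k+1}\|\le n_k$, and so $\iota_d(\alpha_{k+1})\le\pred_{n_k}(\iota_d(\alpha_k))$. Monotonicity gives
\[
\Phi(\tau_d,n_0)\ \ge\ \Phi(\iota_d(\alpha_0),n_0)\ \ge\ \dots\ \ge\ \Phi(\iota_d(\alpha_K),n_K)\ \ge\ n_K\ \ge\ m+K.
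\]
On the other hand, $H^\alpha(k)\le H^{\alpha[k]}(k+1)$ for $\alpha>0$, whence $H^{\omega_d}(m)\le H^0(m+K)=m+K$.
\end{proof}

The \emph{weak simulation} of a Minsky machine keeps each counter $a$ in a register of level $0$. It replaces an increment by $a:\le a+1$. It replaces `if $a=0$ go to $\ell$, else decrement $a$ and go to $\ell'$' by a choice between $a:=0$, continuing at $\ell$, and $a:\le a-1$, continuing at $\ell'$. A run is \emph{faithful} if all commands are executed exactly and only empty counters are reset. Faithful runs follow the computation of the machine.

\begin{proof}[Proof of Theorem B]
Let $M$ be a Minsky machine of size $m$, the sum of whose counters is bounded by $F_{\varepsilon_0}(m)$. We modify $M$ to empty its counters before halting, which preserves the bound. Let $d=m+2$ and $B=\Phi(\tau_d,m+1)$. By Lemma~\ref{l:grow}, $B\ge F_{\varepsilon_0}(m)$. Consider the following program with a register $S$ of level $d$.
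\begin{enumerate}
\item $n:\le m+1;\ S:\le\tau_d$.
\item $\textbf{repeat }\{\,\nm{Pred}_d(S);\ n:\le2n\,\};\ S:=0$.
\item Run the weak simulation of $M$ until it halts. Accompany each increment by $n:\le n-1$ and each decrement by $n:\le n+1$.
\item $\textbf{repeat }\{\,n:\le n/2;\ \nm{Succ}_d(S)\,\}$.
\item Check that $S\ge\tau_d$ and $n\ge m+1$, and accept.
\end{enumerate}
Doubling and halving are implemented by loops of commands (b) that transfer $n$ to an emptied auxiliary register at the appropriate rate, followed by copying it back. The value $\tau_d$ is built by three increments and $d$ commands $\nm{put}$ at position $0$. It is checked by $d$ commands $\nm{get}$ at position $0$ and three decrements. The program $\nm{Pred}_{i+1}$ contains one copy of $\nm{Pred}_i$, and $\nm{Succ}_{i+1}$ contains one copy each of $\nm{Succ}_i$ and $\nm{Pred}_i$. So the whole tree program can be constructed in polynomial time.

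Suppose $M$ halts. Executing steps 1 and 2 exactly, with $S\in V^n$ throughout, we reach $S=0$ and $n=B$. This budget suffices for a faithful simulation, which ends with $n=B$. By Lemma~\ref{l:succ}, step 4 can retrace step 2 backwards, and then step 5 succeeds.

Conversely, consider an accepting run. After step 1, $\Phi(S,n)\le B$. By Lemma~\ref{l:pred} and monotonicity, step 2 does not increase $\Phi(S,n)$. So step 3 starts with $n\le B$. Next, let an iteration of step 4 lead from $(S,n)$ to $(S',n')$. Then $2n'\le n$. If $S'=0$, then $\Phi(S',n')=n'\le\Phi(S,n)$. Otherwise, Lemma~\ref{l:succ} gives $\pred_{n'}(S')\le S$, and again
\[
\Phi(S',n')=\Phi(\pred_{n'}(S'),2n')\le\Phi(S,n).
\]
Since step 5 succeeds, $\Phi(S,n)\ge B$ at the end of step 4, and hence at its beginning, where $S=0$. So step 3 ends with $n\ge B$. A simulated instruction never increases the sum of $n$ and the counters, and an unfaithful one decreases it. Thus the simulation is faithful, and $M$ halts.

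By Lemma~\ref{l:prog}, subsumption in $\CD$ is $\Feps$-hard. Finally, the provably total computable functions of Peano arithmetic belong to the levels of the extended Grzegorczyk hierarchy below $\varepsilon_0$ \citep[Chapter~4]{SW12}, and no $\Feps$-hard problem is decidable at these levels \citep[Section~5]{Sch16}.
\end{proof}

\section{The Strict Semantics}\label{s:strict}

Let $\D^+C$ hold at $w$ if $C$ holds at some proper descendant of $w$. In the proof of Lemma~\ref{l:build}, a witness for $\exists r.C$ could be given the same theory at all earlier worlds. With $\D^+$, it can measure how far back these worlds are. This provides a way of detecting errors that needs no budget.

\begin{proof}[Proof of Theorem C]
Let $M$ be any deterministic Minsky machine that empties its counters before halting, and take its weak simulation. Insert a transition with $\test(\top)$, called \emph{positive}, before each increment, and one called \emph{negative} before each decrement. For a word $\sigma$ of transitions, let $g(\sigma)$ be the number of negative transitions minus the number of positive ones. Call $\sigma$ \emph{admissible} if $g(\sigma')\ge0$ for all suffixes $\sigma'$ of $\sigma$.

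A faithful accepting run is admissible. Conversely, at the end of an accepting run $\sigma$, the sum of the counters is at most $-g(\sigma)$, with equality only if $\sigma$ is faithful. As this sum is non-negative, an admissible accepting run is faithful. So $M$ halts iff there is an admissible accepting run.

Modify the TBox of Lemma~\ref{l:prog} as follows. On right-hand sides, replace $\D$ by $\D^+$. On left-hand sides, read $\D C$ as `$C$ or $\D^+C$' and split each inclusion into finitely many without disjunction. For negative and positive $\delta$, respectively, replace \eqref{e:guess} by
\[
\nm{Start}\sqsubseteq\D^+\exists r_\delta.\nm{Start}\qquad\text{and}\qquad\D^+\nm{Start}\sqsubseteq\exists r_\delta.\nm{Start}.
\]
We show that the result entails $\nm{Start}\sqsubseteq\D^+s_f$ iff there is an admissible accepting run.

Given such a run $\delta_1\dots\delta_l$, choose $e_l,\dots,e_0$ as in Lemma~\ref{l:prog}, now maintaining a chain of worlds $w=v_0<\dots<v_j$ such that $j=g(\delta_{k+1}\dots\delta_l)$ and $e_k$ is in $\nm{Start}$ at $v_j$. A negative transition extends the chain by one world. A positive one shortens it by one, which is possible by admissibility. The rest of the argument is unchanged.

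If there is no such run, modify the countermodel of Lemma~\ref{l:prog}. Use only admissible words. Replace $w_0$ by an infinite path $w_0<w_1<\cdots$, attach $t(\pi)$ to $w_{g(\pi)}$, and let $\sigma$ satisfy $\nm{Start}$ at $w_0,\dots,w_{g(\sigma)}$. Extend every leaf by an infinite path on which no concept name holds. If $\sigma$ satisfies $\D^+\nm{Start}$ at $w_j$, then $j<g(\sigma)$. So, for positive $\delta$, the word $\delta\sigma$ is admissible and satisfies $\nm{Start}$ at $w_j$. The other inclusions for $\nm{Start}$ are immediate, and the remaining ones are verified as before. In this model $s_f$ is empty.
\end{proof}

\section{Conclusions}\label{s:concl}

We have shown that $\EL$ with $\mathbf E\D$ and $\mathbf A\Box$ remains decidable with rigid roles, constant domains and general TBoxes, and that it is $\Feps$-hard already with $\mathbf E\D$ alone. We have not determined its exact complexity, and two questions stand out.
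\begin{description}
\item[(upper bound)] Is subsumption in $\CD$ in $\Feps$? Our programs only use objects of a level fixed in advance, while Lemma~\ref{l:wqo} deals with formulas of arbitrary shape.
\item[(cost of $\mathbf A\Box$)] Is $\CDB$ strictly harder than $\CD$? Our lower bound does not use the ability of $\mathbf A\Box$ to pass information to later worlds.
\end{description}

\end{document}
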